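\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{{\cal S}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\begin{center}
{\Large\bf The Einstein--Maxwell--scalar singularities are unstable against polar perturbations}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Silaev and Turyshev showed that the static spherical naked singularities of the Einstein--Maxwell--scalar system are stable against axial perturbations, and left the polar problem open. We study that problem for an arbitrary dilaton coupling. The answer is governed by the exponent $\gamma$ in $g_{00}\sim(r-\mu)^\gamma$. For every $\gamma\neq1/2$ we prove that there are growing polar modes, with rates at least of order $\ell^{2(1-\gamma)}$ in the multipole number $\ell$. They come from negative kinetic energy if $\gamma<1/2$, and from negative potential energy if $\gamma>1/2$. In the second case no self-adjoint boundary condition removes them. At $\gamma=1/2$ all nonspherical polar perturbations have nonnegative energy.

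\vskip 10pt
\noindent PACS number(s): 04.20.Dw, 04.25.Nx, 04.40.Nr
\end{abstract}

\section{Introduction}

A massless scalar charge turns the horizon of a Schwarzschild or Reissner--Nordstr\"om black hole into a naked singularity \cite{Fisher,Penney}. Silaev and Turyshev \cite{ST} showed that these solutions are stable against axial perturbations. Later studies of the uncharged solution also found no instability for test scalar fields \cite{SS} or axial gravitational waves \cite{axial}. Spherical perturbations, on the other hand, are known to grow \cite{BK,radial}; see \cite{TZT} for recent numerical work with a self-interaction.

Less is known about nonspherical polar perturbations, in which all three fields interact. Their master equations were derived in \cite{JRR}, and the mode stability of the dilaton \emph{black holes} was proved in \cite{PRW}. Without a scalar field, growing modes are known in closed form for the negative mass Schwarzschild and overcharged Reissner--Nordstr\"om singularities \cite{GD,DGP}. We know of no earlier result deciding the nonspherical polar problem for the scalar singularities, even at zero charge.

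We use the signature $(-+++)$ and the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g_4}\,\big(R-2(\nabla\phi)^2-e^{2a\phi}F_{mn}F^{mn}\big).
\end{equation}
The model of \cite{ST} is $a=0$. Electromagnetic duality, with $a\to-a$, preserves the metric and $\phi$, so we may take the charge $Q$ to be magnetic. The static solutions \cite{Penney,GM} have the form
\begin{equation}
ds^2=-N^2dt^2+N^{-2}(dr^2+\Delta\,d\Omega),\qquad \Delta=r^2-\mu^2,\qquad r>\mu>0 .
\end{equation}
A prime will denote $d/dr$. Introduce the Euclidean two-vectors
\[
\Phi=(\ln N,\phi),\qquad P=\Delta\Phi'=(M,\Sigma),\qquad A=(1,a),
\]
and put $\lambda=|A|$, $p=A\cdot P/\lambda$, $E=Qe^{A\cdot\Phi}$. The field equations are
\begin{equation}\label{bg}
\Delta P'=E^2A,\qquad |P|^2-E^2=\mu^2 .
\end{equation}
For $Q=0$ the vector $P$ is constant. For $Q\ne0$ its component orthogonal to $A$ is constant, and we consider the branch
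\begin{equation}
p=p_0\coth\epsilon(u+u_0),\qquad E^2=p^2-p_0^2,\qquad r=\mu\coth u,
\end{equation}
where $p_0,u_0>0$ and $\epsilon=\lambda p_0/\mu$. In both cases $P_0=P(\mu)$ has length $\mu$. We define
\[
\gamma=M(\mu)/\mu .
\]
Near $r=\mu$ we have $N^2\sim{\rm const}\,(r-\mu)^\gamma$ and $E^2=O((r-\mu)^\epsilon)$. The value $\gamma=1$ gives the black holes, and $-1<\gamma<1$ gives naked singularities. The singular solutions of \cite{ST} have $a=0$ and $\gamma=2|k|\in(0,1)$.

A boundary condition is needed at the singularity \cite{Wald}; we impose it on each harmonic separately. We say that a mode obeys the \emph{Friedrichs condition} if it is a limit, in the energy norm, of perturbations compactly supported in $(\mu,\infty)$. Our result is the following, where $C>0$ depends only on the background.

\medskip
\noindent{\bf Theorem.} {\it
{\rm(i)} If $-1<\gamma<1/2$, then for every $\ell\ge2$ there is a polar mode proportional to $e^{\sigma t}$ which obeys the Friedrichs condition and has
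\begin{equation}\label{rate}
\sigma\ge C\,\ell^{\,2(1-\gamma)} .
\end{equation}

{\rm(ii)} If $1/2<\gamma<1$, there is an $\ell_0$ such that, for every $\ell\ge\ell_0$ and every self-adjoint boundary condition, there is a normalizable polar mode satisfying \eqref{rate}. For $Q=0$ one can take $\ell_0=1$.

{\rm(iii)} If $\gamma=1/2$, the energy of polar perturbations with $\ell\ge1$ is nonnegative under the Friedrichs condition, and there are no growing modes with $\ell\geq1$.

The modes in {\rm(i)} and {\rm(ii)} are smooth for $r>\mu$ and are not pure gauge.}
\medskip

We use the variational approach of Moncrief \cite{Moncrief} and treat the kinetic and potential energies separately, as Prabhu and Wald do for black holes \cite{PW}. Completing squares up to a total derivative is the $S$-deformation idea of \cite{IK}. The main new step is the identity \eqref{main}, which reduces the sign of the potential energy to one term at the singularity.

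In section 2 we derive the equations for the perturbations. In section 3 we obtain the identity and prove (iii). Sections 4 and 5 prove (ii) and (i). Section 6 compares the result with known cases and lists what remains open.

\section{The system of the equations for the polar perturbations}

Let $Y$ be a real normalized spherical harmonic with $\ell\ge1$, and put
\[
L=\ell(\ell+1),\qquad n=L-2,\qquad \rho=r-M,\qquad d=\tfrac12L\Delta-\rho(r-2M).
\]
From \eqref{bg} one finds
\begin{equation}\label{rho}
\Delta\rho'=\Delta-E^2=\rho(r+M)-\Sigma^2,\qquad
\Big(\frac d\rho\Big)'=\frac n2+\frac{L\Sigma^2}{2\rho^2}+\frac{2E^2}\Delta .
\end{equation}
By the first relation $\rho/(N\sqrt\Delta)$ is nonincreasing. Its limit at infinity is positive, so $\rho>0$. Also
\[
d_0\equiv d(\mu)=\mu^2(1-\gamma)(2\gamma-1).
\]
The second relation then shows that $d>0$ for $r>\mu$ if $\gamma\ge1/2$. If $\gamma<1/2$ and $\ell\ge2$, then $d$ has a single zero $r_*$, where it changes from negative to positive.

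\subsection*{The potential term}

Write the spatial metric as $N^{-2}g$, where $N$ is now the full lapse. Up to a divergence, the potential part of the ADM Lagrangian is $-J/8\pi$, where
\[
J=\int\sqrt g\,\big(-\tfrac12R_g+|\nabla\Phi|^2+e^{2A\cdot\Phi}|B|^2\big)
\]
and $B$ is the magnetic field. Let
\[
g=\alpha^2dr^2+\Delta\,s_{AB}(dx^A+b^Adr)(dx^B+b^Bdr),
\]
where $s$ has the area form of the unit sphere and connection $D$. Put $\cB^i=\alpha\Delta B^i$ and $\vartheta=2r/\Delta-D\cdot b$, and let $\varsigma$ be the trace-free part of $\frac12(s'-{\cal L}_bs)$. By the Gauss equation, the integrand of $J$ is, up to a divergence,
\begin{multline*}
\alpha\Big[-\tfrac12R_s+|D\Phi|^2+\frac{e^{2A\cdot\Phi}}\Delta(\cB^r)^2\Big]\\
+\frac1\alpha\Big[\Delta\big(\tfrac12|\varsigma|^2-\tfrac14\vartheta^2+|\Phi'-b\cdot D\Phi|^2\big)+e^{2A\cdot\Phi}|\cB^A+b^A\cB^r|^2\Big].
\end{multline*}
A polar perturbation with divergence-free magnetic field is
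\begin{gather*}
\alpha=1+cY,\qquad b^A=\frac\beta LD^AY,\qquad \delta s_{AB}=\frac{2X}LY_{AB},\qquad \delta\Phi=\zeta Y,\\
\cB^r=Q(1-wY),\qquad \cB^A=-\frac{Qw'}LD^AY,
\end{gather*}
where $Y_{AB}$ is the trace-free part of $D_AD_BY$. For $Q=0$ the Maxwell field decouples and $w$ is omitted. We have $\int|Y_{AB}|^2=Ln/2$ and $\delta R_s=nXY$, while $\int R_s=8\pi$ exactly. Hence the quadratic part of $J$ is $\int j\,dr$, with
\begin{align}
j={}&\frac{n\Delta}{4L}(X'-\beta)^2+\frac{E^2}L(w'-\beta)^2-\frac\Delta4\beta^2-c^2
+c\Big(r\beta-\frac n2X-2P\cdot\zeta'\Big)\nonumber\\
&+\Delta|\zeta'|^2+L|\zeta|^2-2\beta P\cdot\zeta
+\frac{E^2}\Delta\Big[(w-c)^2+2(A\cdot\zeta)(c-2w+A\cdot\zeta)\Big].\label{j}
\end{align}
The integral is invariant under a compactly supported radial displacement $\Delta\xi Y$, combined with the angular one that restores the area form:
\begin{equation}\label{gauge}
\delta(X,w,\beta,c,\zeta)=\big(2r\xi,\ 2r\xi,\ L\xi+2(r\xi)',\ (\Delta\xi)',\ P\xi\big).
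\end{equation}

We choose the gauge in which the spheres $t,r={\rm const}$ keep their physical background metric and the angular shift vanishes. This is the quasi-spherical, or Detweiler, gauge \cite{Bartnik,JRR}. Since $\rho>0$, it is reached by solving algebraic equations, so no field equation is lost by imposing it in the action. For $\ell\ge2$ no gauge freedom remains.

In this gauge the spatial metric and the matter fields are described by $q=(c,\beta,z,w)$, with $X=0$ and $\zeta=(0,z)$. A perturbation $\delta\ln N=hY$ at fixed spatial metric rescales $g$ by $e^{2hY}$. After the area form is restored, the arguments $(X,w,\beta,c,\zeta)$ of $j$ become
\begin{equation}\label{qh}
\big(2h,\ w+2h,\ \beta+2h',\ c+h,\ (h,z)\big).
\end{equation}
Call the resulting density $j(q;h)$, and introduce
\[
\psi=\tfrac12\Delta\beta-\rho c+\Sigma z ,
\]
which may be used as a variable instead of $\beta$. Substitution in \eqref{j} gives
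\begin{gather}
j(q;h)=j(q;0)+\frac{2h}\Delta\,\cC+\big[(r-3M)h^2-2(\psi+\Sigma z)h\big]',\label{jh}\\
\cC=\Delta\psi'+(r-2M)(\psi-\Sigma z)-E^2w-d\,c .\label{con}
\end{gather}
Thus $h$ is the multiplier of the Hamiltonian constraint $\cC=0$. The part of $j(q;0)$ quadratic in $(c,z',w')$, at fixed $\psi,z,w$, is
\begin{equation}\label{prin}
\frac{n\rho^2}{L\Delta}c^2+\Delta\Big(z'-\frac{\Sigma c}\Delta\Big)^2+\frac{E^2}L\Big(w'-\frac{2\rho c}\Delta\Big)^2 .
\end{equation}
It is positive definite for $\ell\ge2$.

\subsection*{The kinetic term}

Let the radial shift be $\Delta yY$. The radial, angular and mixed orthonormal components of $N$ times the extrinsic curvature are
\[
\big(\dot c-(\Delta y)'+My\big)Y,\qquad -\rho yY\delta_{AB},\qquad \tfrac12\sqrt\Delta\,(\dot\beta/L-y)D_AY .
\]
In the normalization of $j$, the kinetic density is therefore
\[
\frac\Delta{N^4}\Big[-\rho^2y^2+2\rho y\big(\dot c-(\Delta y)'+My\big)+\frac\Delta{4L}(\dot\beta-Ly)^2+(\dot z-\Sigma y)^2+\frac{E^2\dot w^2}{L\Delta}\Big].
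\]
Integrating the term $y(\Delta y)'$ by parts and using \eqref{rho}, we turn the bracket into
\begin{equation}\label{shift}
\tfrac14L\Delta y^2+y\big(\tfrac12\Delta\dot\beta-2\dot\psi\big)+\frac{\Delta\dot\beta^2}{4L}+\dot z^2+\frac{E^2\dot w^2}{L\Delta}.
\end{equation}
Now $y$ can be eliminated algebraically. The linearized field equations follow from the Lagrangian $T(\dot q)-V(q)$ with the constraint $\cC=0$, where
\begin{gather}
V(q)=\int j(q;0)\,dr,\qquad T(q)=\int\kappa\,dr,\nonumber\\
\kappa=\frac1{N^4}\Big[\Delta z^2+\frac{E^2}Lw^2+\frac4L\psi(\rho c-\Sigma z)\Big].\label{T}
\end{gather}
All coefficients are smooth for $r>\mu$, also at $r_*$. We call $q$ \emph{admissible} if it is smooth, has compact support in $(\mu,\infty)$ and satisfies $\cC=0$.

Where $d\ne0$, the constraint and the second relation \eqref{rho} give
\begin{gather}
\kappa=\kappa_++(W\psi^2)',\qquad W=\frac{2\rho\Delta}{LN^4d},\label{kap}\\
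\kappa_+=\frac1{N^4}\Big[\Delta\Big(z-\frac{\Sigma\psi}d\Big)^2+\frac{E^2}L\Big(w-\frac{2\rho\psi}d\Big)^2+\frac{n\Delta\rho^2}{Ld^2}\psi^2\Big].\nonumber
\end{gather}

Suppose that $\gamma\ge1/2$. Then the constraint determines $c$, the functions $(\psi,z,w)$ are free, and $T=\int\kappa_+dr$ is a squared Hilbert norm. For $\ell=1$ we first set $\psi=0$ by the residual gauge freedom $\delta(\psi,z,w)=(d,\Sigma,2\rho)\xi$. The equations become $\ddot q=-Hq$, where $H$ is the symmetric matrix Sturm--Liouville operator with quadratic form $V$. A self-adjoint boundary condition is a self-adjoint extension of $H$.

\section{The potential energy and the stability for $\gamma=1/2$}

We first write $j$ as a sum of squares of which only one is negative.

To separate the Maxwell field, put
\[
\tau=\frac{A\cdot\zeta}{\lambda p},\qquad \tilde\zeta=\zeta-\tau(P-P_0),
\]
with $\tau=0$ if $Q=0$. Let $j_0$ be the expression \eqref{j} with $(E,P,\zeta)$ replaced by $(0,P_0,\tilde\zeta)$. The components of $\zeta$ and $\tilde\zeta$ along $A$ are $p\tau$ and $p_0\tau$. Using $\Delta p'=\lambda E^2$ and $\Delta E'=\lambda pE$, we find
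\begin{equation}\label{step1}
j=j_0+\frac{E^2}\Delta(\Delta\tau'+w-c)^2+\frac{E^2}L(w'-\beta+L\tau)^2+\big[E^2(\lambda p\tau^2-2\tau w)\big]' .
\end{equation}

Let $v$ and $\eta$ be the components of $\tilde\zeta$ along $P_0$ and orthogonal to it. If $X=2K$ and $\beta=2K'$, then
\[
j_0=-c^2+c(2rK'-2\mu v'-nK)-\Delta K'^2+\Delta v'^2+Lv^2-4\mu K'v+\Delta\eta'^2+L\eta^2 .
\]
Set $G=rv-\mu K$ and
\begin{equation}\label{Theta}
\Theta=G'+\frac Gr+\frac{L\mu K}{2r}.
\end{equation}
Expanding both sides, one verifies
\begin{align}
j_0={}&-\Big(c-rK'+\mu v'+\frac n2K\Big)^2+\Theta^2+\frac{nG^2}{r^2}+\frac{nL\Delta K^2}{4r^2}\nonumber\\
&+\Delta\eta'^2+L\eta^2-\Big[\frac{n\Delta K^2}{2r}+2rv^2\Big]'.\label{step2}
\end{align}

Now let $q$ be admissible, and let $h$ be smooth and zero for large $r$. The transformation \eqref{gauge} with $\xi=-\beta/L$ brings the perturbation \eqref{qh} to the form required in \eqref{step2}. From here on, $\tau,v,\eta$ are computed from $\zeta=(h,z)$ \emph{before} this transformation. The quantities in the squares then become $\eta$, $\eta'$, the function $\Theta$ of \eqref{Theta}, and
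\begin{gather}
K=h-\frac{r\beta}L,\qquad G=rv-\mu h,\qquad \cN=c-rh'+\mu v'+\frac L2K,\nonumber\\
\Lambda=\Delta\tau'+w+h-c,\qquad \Gamma=w'-\beta+L\tau .\label{defs}
\end{gather}
The squares add up to $\cS-\cN^2$, where
\begin{equation}\label{S}
\cS=\Theta^2+\frac{nG^2}{r^2}+\frac{nL\Delta K^2}{4r^2}+\Delta\eta'^2+L\eta^2+\frac{E^2\Lambda^2}\Delta+\frac{E^2\Gamma^2}L\ \ge0 .
\end{equation}

Where $q=0$ we have $\mu v=mh$. Here $m=\gamma\mu$ if $Q=0$, and otherwise
\[
m=M-\frac{E^2}{\lambda p},\qquad m(\mu)=\gamma\mu,\qquad m'=-\frac{p_0^2E^2}{p^2\Delta}\le0 .
\]
Comparing the total derivatives in \eqref{jh}, \eqref{step1} and \eqref{step2}, we get, where $q=0$,
\begin{equation}\label{F}
\cS-\cN^2=(Fh^2)',\qquad F=r-3m+\frac{2rm^2}{\mu^2}+\frac{n\Delta}{2r}.
\end{equation}
Integrate \eqref{jh} from a point $r_1$ to the left of the support of $q$. The same three formulas give
\begin{equation}\label{pre}
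V(q)=\int_{r_1}^\infty(\cS-\cN^2)\,dr+F(r_1)h(r_1)^2 .
\end{equation}

The left side does not depend on $h$, so we may choose $h$ to make $\cN=0$. This is the linear equation
\begin{equation}\label{heq}
(r-m)h'-\big(\tfrac12L+m'\big)h=\cN\big|_{h=0}.
\end{equation}
Its right side has compact support, and $r-m\ge r-\gamma\mu>0$. We take the solution that vanishes for large $r$. For $\gamma<1$ it has a finite limit $h(\mu)$, because $r-m$ is bounded away from zero and $m'$ is integrable. Letting $r_1\to\mu$, we obtain
\begin{equation}\label{main}
\boxed{\,V(q)=\int_\mu^\infty\cS\,dr+\mu(1-\gamma)(1-2\gamma)\,h(\mu)^2\,}
\end{equation}
where $h(\mu)$ is a linear functional of $q$.

Thus $V\ge0$ for $\gamma\le1/2$. At $\gamma=1/2$ the kinetic energy is positive as well. The Friedrichs extension of $H$ is then nonnegative, and the conserved energy $T(\dot q)+V(q)$ bounds each of its two terms for all time. This proves (iii).

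\section{The instability for $\gamma>1/2$}

Let $1/2<\gamma<1$, so that $d_0>0$. By \eqref{main}, $V$ is nonnegative on a hyperplane, and so it has no two-dimensional negative subspace. This remains true on the domain of the closure of $H$. The deficiency indices of an ordinary differential operator are finite. Hence the negative spectrum of any self-adjoint extension consists of finitely many eigenvalues. If an admissible $q$ has $V(q)<0$, then every extension has an eigenvalue
\begin{equation}\label{ray}
-\sigma^2\le V(q)/T(q).
\end{equation}

To construct such a $q$, take
\[
z=w=0,\qquad \psi=\chi\psi_1,\qquad \psi_1=\exp\Big(-\int_\mu^r\frac{L\,dr}{2\rho}\Big),
\]
with $\chi$ smooth and compactly supported. The constraint gives
\[
\beta=\frac{2\rho\psi'+L\psi}d=\frac{2\rho\chi'\psi_1}d,\qquad \rho c=\tfrac12\Delta\beta-\psi .
\]
By \eqref{j},
\[
j=-\frac{\Delta\beta^2}{2L}-c^2+r\beta c+E^2\Big(\frac{\beta^2}L+\frac{c^2}\Delta\Big).
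\]
Dropping the first two terms, we find
\begin{equation}\label{test}
V\le\int r\psi_1^2\Big[\frac{2\rho\Delta\chi'^2}{d^2}-\frac{(\chi^2)'}d\Big]dr+\int E^2\Big(\frac{\beta^2}L+\frac{c^2}\Delta\Big)dr .
\end{equation}

Put $x=L(r-\mu)$ and $\chi=f_\theta(x/\mu)$, where $\theta$ is small. The function $f_\theta(s)$ rises from 0 to 1 on $[\theta^2,\theta]$ as a fixed smooth monotone function of $\ln s/\ln\theta$. It equals 1 up to $s=1/\theta$, and falls to 0 on $[1/\theta,2/\theta]$ as a fixed function of $\theta s$. On the rising part $\int\Delta\chi'^2dr=O(1/|\ln\theta|)$.

First let $Q=0$, fix any $\ell\ge1$, and let $\theta\to0$. The contribution of the rising part to \eqref{test} tends to $-\mu/d_0$. That of the falling part tends to zero, since $\psi_1^2=O(r^{-L})$ and $d\ge{\rm const}\cdot r$. Hence $V<0$ for small $\theta$.

Next let $Q$ be arbitrary, fix $\theta$, and let $L\to\infty$. On the support of $\chi$ we have $d\to d_0+\mu x$ and $\psi_1^2\to e^{-x/\rho_0}$ uniformly, where $\rho_0=\mu(1-\gamma)$. Also $\beta=O(L)$ and $c=O(1)$. The second integral in \eqref{test} is $O(L^{-\epsilon})$, and the first tends to
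\[
\mu\int_0^\infty e^{-x/\rho_0}\Big[\frac{4\mu\rho_0\,x\,(\partial_x\chi)^2}{(d_0+\mu x)^2}-\frac{\partial_x(\chi^2)}{d_0+\mu x}\Big]dx .
\]
This expression again tends to $-\mu/d_0$ as $\theta\to0$. We can therefore fix $\theta$ so that $V\le-\mu/(2d_0)$ for all large $L$.

On the same support $N^{-4}=O(L^{2\gamma})$, so \eqref{T} gives $0<T\le{\rm const}\cdot L^{2\gamma-2}$. By \eqref{ray}, $\sigma^2\ge{\rm const}\cdot L^{2-2\gamma}$ for large $L$. For $Q=0$ the finitely many remaining $\ell$ are covered by decreasing the constant. This proves (ii).

For completeness we recover the spherical instability \cite{BK,radial} in a form that covers every self-adjoint condition. Let $a=0$, $0<\gamma<1$ and $\ell=0$. Then $\beta$ and $w$ are absent, and the shift in \eqref{shift} imposes $\dot\psi=0$. A growing mode thus has $c=\Sigma z/\rho$, and
\[
T=\int\frac{\Delta z^2}{N^4}\,dr,\qquad V=\int\Big(\Delta z'^2-\frac{2\Sigma^2\rho'}{\rho^2}z^2\Big)dr .
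\]
By \eqref{rho}, the function $z_0=(\gamma^2r-M)/\rho$ solves the static equation. It equals $-\gamma$ at $r=\mu$, where $\Delta z_0'\to0$, and it tends to $\gamma^2$ at infinity. Truncating $z_0$ at its first zero gives $V=0$, and rounding the corner gives $V<0$. A logarithmic cutoff at $r=\mu$ changes $V$ arbitrarily little. Hence every extension has negative spectrum, in particular at $\gamma=1/2$.

\section{The instability for $\gamma<1/2$}

Let $-1<\gamma<1/2$ and $\ell\ge2$. Now $V\geq0$, but $T$ is indefinite.

To see this, take $z=w=0$. On an interval $[r_-,r_+]$ around $r_*$ put $c=0$, and let $\psi\ne0$ solve $\Delta\psi'+(r-2M)\psi=0$. Outside this interval cut $\psi$ off smoothly, and find $c$ from the constraint. Since $\kappa=0$ on $[r_-,r_+]$, formula \eqref{kap} gives
\[
T=\int_{r\notin[r_-,r_+]}\kappa_+\,dr+(W\psi^2)(r_-)-(W\psi^2)(r_+).
\]
The function $W$ has the sign of $d$, so both boundary contributions are negative. The integral contains no derivatives and tends to zero as the cutoff is sharpened. Thus $T<0$ for some admissible $q$.

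\subsection*{The existence of the mode}

On every compact interval $I\subset(\mu,\infty)$, admissible perturbations satisfy
\begin{equation}\label{loc}
\|c\|^2_{L^2(I)}+\|(\psi,z,w)\|^2_{H^1(I)}\le C_{I,\ell}\,V(q).
\end{equation}
Indeed, \eqref{main} bounds $K$ in $L^2$ and $G,\eta$ in $H^1$. The linear map $(h,z)\mapsto(G,\eta)$ is invertible for $r\ge\mu$, because $\eta=0$ means $\zeta=P\xi$ for some $\xi$, and then $G=\mu\rho\xi$. So $h$ and $z$ are bounded in $H^1$. The definitions \eqref{defs}, with $\cN=0$, then bound $\beta$, $c$, $w$ and $w'$ in turn. This bounds $\psi$, and the constraint bounds $\psi'$.

Choose a cutoff $0\le\chi\le1$ of compact support which equals 1 near $r_*$. By \eqref{kap},
\begin{equation}\label{split}
T=T_++T_c,\qquad T_+=\int(1-\chi)\kappa_+\,dr\ge0,\qquad T_c=\int(\chi\kappa+\chi'W\psi^2)\,dr .
\end{equation}
The energy norm in this case is $(V+T_+)^{1/2}$. By \eqref{loc}, different cutoffs give equivalent norms. Let ${\cal H}$ be the completion of the admissible perturbations in this norm. Its elements define fields that satisfy \eqref{loc} and the constraint.

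The form $T_c$ contains no derivatives, and it contains $c$ only through the product $\psi c$. By \eqref{loc} and the compactness of the embedding $H^1(I)\subset L^2(I)$, it is bounded by a multiple of $V$ and is weakly sequentially continuous on ${\cal H}$. Hence
\begin{equation}\label{sup}
\sigma^{-2}=\sup_{q\ {\rm admissible}}\frac{-T(q)}{V(q)}
\end{equation}
is finite and positive, and $V+\sigma^2T\ge0$ on ${\cal H}$.

Take a maximizing sequence with $V=1$. It is bounded in ${\cal H}$, since eventually $T_+\le-T_c$. A weak limit $q$ has $V(q)\le1$ and $T(q)\le-\sigma^{-2}$. Its fields do not vanish, because $T_c(q)<0$. The nonnegative form $V+\sigma^2T$ vanishes at $q$. Therefore the corresponding bilinear forms satisfy
\begin{equation}\label{weak}
V(q,\tilde q)+\sigma^2T(q,\tilde q)=0\qquad\text{for all admissible }\tilde q .
\end{equation}

It remains to recover the lapse and to prove smoothness. The coefficients $d$, $(r-2M)\Sigma$ and $E^2$ of $c,z,w$ in \eqref{con} have no common zero. For $Q=0$ this holds because $\Sigma\neq0$ and $r_*>2M$. So there is a smooth vector $e(r)$, with zero $\psi$ component, such that $\cC(fe)=f$ for every function $f$.

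For any smooth compactly supported $\tilde q$, apply \eqref{weak} to $\tilde q-\cC(\tilde q)e$. This gives the Euler--Lagrange equations with a distribution as the multiplier. Since \eqref{prin} is positive definite, $(c,z',w')$ can be expressed through $\psi,z,w$, the multiplier, and the radial momenta conjugate to $z$ and $w$. These unknowns obey a linear first-order system in normal form with smooth coefficients, so they are smooth.

Thus $e^{\sigma t}q$, with this lapse and the shift determined by \eqref{shift}, solves the linearized field equations. It obeys the Friedrichs condition by construction. It is not pure gauge, since the gauge is completely fixed.

\subsection*{The growth rate}

By \eqref{split} and \eqref{sup}, it suffices to show that $|T_c|\lesssim L^{2\gamma-2}V$ for large $L$. Here $\lesssim$ allows a constant independent of $L$ and of the admissible perturbation $q$.

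With $x=L(r-\mu)$ we have $d\to d_0+\mu x$, and now $d_0<0$. Choose $\chi$ to be a fixed function of $x$, equal to 1 near $-d_0/\mu$ and supported in a fixed interval $[x_1,x_2]\subset(0,\infty)$. Let $\|\cdot\|$ be the norm of $L^2([x_1,x_2],dx)$. On this interval $\Delta$ is of order $1/L$, so \eqref{main} gives
\begin{equation}\label{u1}
\|G\|+\|K\|+\|\eta\|+\|\Delta\eta'\|+\|E\Lambda\|\lesssim\sqrt V .
\end{equation}

We need the same bound for $\Theta$. Consider the bilinear form of $\cS$ between $(q;h)$ and a pure lapse perturbation $(0;f)$. The coefficient of $f'$ in it is
\[
\Xi=\frac{rm-\mu^2}\mu\,\Theta+\eta_1\Delta\eta'+\tau_1E^2\Lambda ,
\]
where $\eta_1,\tau_1$ are the bounded values of $\eta,\tau$ for $\zeta=(1,0)$. By \eqref{pre} and $\cN=0$, the integral of this bilinear form vanishes for all compactly supported $f$. The form therefore equals $(\Xi f)'$.

Now let $f>0$ solve the homogeneous equation \eqref{heq}. Near $r=\mu$ we have $\Xi=Fh$, by \eqref{F}. Thus
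\begin{align*}
(\Xi f)(r)&=F(\mu)h(\mu)f(\mu)+\int_\mu^r\cS\big((q;h),(0;f)\big)\,dr,\\
(Ff^2)(r)&=F(\mu)f(\mu)^2+\int_\mu^r\cS(0;f)\,dr .
\end{align*}
Since $F(\mu)>0$, the Cauchy--Schwarz inequality and \eqref{main} give $\Xi^2\le FV$ pointwise. On our interval $F$ is bounded, and the coefficient of $\Theta$ in $\Xi$ tends to $\mu(\gamma-1)\ne0$. With \eqref{u1}, this yields $\|\Theta\|\lesssim\sqrt V$.

By \eqref{Theta}, $\|\Delta G'\|\lesssim\sqrt V$. The inverse of the map $(h,z)\mapsto(G,\eta)$ is bounded near $r=\mu$, and so is $\Delta$ times its derivative, since $\Delta p'=\lambda E^2$. Hence the same bound holds for $h,z,v,\Delta v'$ and $\Delta\tau'$. The definitions \eqref{Theta} and \eqref{defs}, with $\cN=0$, give
\[
\mu c=\Delta v'+2rv-\mu h-r\Theta,\qquad w=\Lambda-\Delta\tau'-h+c,\qquad \Delta\beta=\frac{L\Delta}r(h-K).
\]
It follows that
\[
\|c\|+\|z\|+\|Ew\|+\|\psi\|\lesssim\sqrt V .
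\]

Finally, $|d|$ is bounded below on the support of $\chi'$, and $N^{-4}\lesssim L^{2\gamma}$. Therefore
\[
|\chi\kappa+\chi'W\psi^2|\lesssim L^{2\gamma-1}(c^2+z^2+E^2w^2+\psi^2).
\]
Since $dr=dx/L$, we obtain $|T_c|\lesssim L^{2\gamma-2}V$, which is \eqref{rate} for large $\ell$. The finitely many other $\ell\ge2$ are covered by decreasing $C$. This proves (i).

\section{Discussion}

Every singular solution with $0<|k|<1/2$ in the family of \cite{ST} is linearly unstable. Unless $|k|=1/4$, the instability extends to arbitrarily high multipoles with unbounded growth rates. The linear evolution is then ill posed, since no finite number of angular derivatives of the data controls the solution at a later time. For $Q=0$ this applies to the Fisher--Janis--Newman--Winicour metric, and the exceptional value is the one at which the photon sphere $r=2M$ meets the singularity.

Three comparisons with earlier work can be made. None is used in the proofs.

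First, the boundary coefficient in \eqref{main} also vanishes at $\gamma=1$. This agrees with the mode stability of the dilaton black holes \cite{PRW}.

Second, $\gamma=-1$ is the negative mass Schwarzschild solution. Its exact growth rate is $(\ell-1)\ell(\ell+1)(\ell+2)/(12|M|)$ \cite{GD}, which has the power of $\ell$ appearing in \eqref{rate}. The point $r_*$ is then the known pole of the Zerilli potential.

Third, one can formally let $\gamma\to1$ at $Q=0$ in the master equations of \cite{JRR}, with $r-\mu$ of order $(1-\gamma)\mu$. For every $\ell$, the scalar entry of the potential tends to a well of depth $1/(8\mu^2)$ and shape ${\rm sech}^2(\bar r/4\mu)$, where $\bar r$ is a shifted tortoise coordinate. This well has a bound state, in agreement with (ii).

Some questions remain open. For $\gamma<1/2$ we constructed the modes only under the Friedrichs condition, although the data of negative kinetic energy have compact support and so exist under any condition. For $\gamma>1/2$ and $Q\ne0$ we have not decided the finitely many multipoles $1\le\ell<\ell_0$. We have not proved upper bounds matching \eqref{rate}. The analysis is linear and does not determine the end state of the instability.

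\end{document}
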